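# Optimal Repair of MDS Codes in Distributed Storage via Erasure Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadambe, Huang, Jafar and Li, and independently Tamo, Wang and Bruck, proved that for every $n>k$ there is a finite $(n,k)$ MDS code in which a failed systematic node can be rebuilt by reading a fraction $\frac1{n-k}$ of each surviving node. This is optimal in both repair bandwidth and disk access. We give a proof that involves no calculation. The stored symbols are arranged into overlapping Reed–Solomon codewords, and both the MDS property and optimal repair follow because no codeword being decoded has more than $n-k$ unknown entries. The code is explicit and has the same node size, $(n-k)^k$, as the original. Changing the component code lowers the field size to any prime power $q\ge n$. The same count also handles parity nodes and any number of helper nodes.

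## I. Introduction

Suppose that a file of $k$ units is spread over $n$ storage nodes, each holding one unit, and write $r=n-k$. With a maximum distance separable (MDS) code, the file survives the loss of any $r$ nodes. Usually only one node is lost at a time, and one would like to replace it without fetching the whole file. Dimakis et al. [1] showed that at least $\frac{n-1}{r}$ units must be downloaded.

The main theorem of Cadambe, Huang, Jafar and Li [2], found in parallel in [3], says that finite codes attain this bound for the systematic nodes, for all $(n,k)$. Moreover, the surviving nodes read only the symbols that they send. The existing approaches to this theorem fall into four main groups.

1. *Generic coefficients:* In [2]–[5], a pattern of coefficients is designed for repair. The MDS property is obtained by showing that certain determinants are nonzero polynomials and taking a large field.
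2. *Block Vandermonde codes:* Ye and Barg [6] gave two explicit families. The diagonal family has a very short proof, but its helpers read all their symbols, so it does not give the access part of the theorem. The second family does, using the invertibility of block Vandermonde matrices built from weighted permutation matrices.
3. *Coupled layers:* The codes of [7]–[9] mix pairs of symbols from different copies of an MDS code, and their proofs undo this mixing during decoding. They achieve the smaller node size $r^{\lceil n/r\rceil}$.
4. *Triangular codes:* Chen and Barg [10, Construction IV.1] insert sums of symbols from other rows into the Reed–Solomon parity checks of each row, in such a way that the rows can be solved one after another. Zhang, Xu and Liu [11] use a related building block for cooperative repair, and read one of its rows as a codeword of a longer scalar MDS code.

The fourth group is the closest to this paper. Decoding rows in order, and placing extra symbols of a node in a longer codeword, are ideas found there. Ordered decoding also underlies the earlier piggybacking framework of Rashmi, Shah and Ramchandran [12]. Indexing symbols by a grid with one coordinate per node is due to [2], [3], and defining a code by overlapping component codewords goes back to Tanner [13].

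### A. Connections of Erasure Counting to Interference Alignment

In [2], the data of the surviving systematic nodes is interference, which has to be aligned in a small subspace and cancelled. A rank condition then shows that the lost data can be solved for, and a separate argument gives the MDS property.

Here each of these three requirements becomes a statement about which symbols belong to which codeword. Alignment says that the codewords used for repair contain no unread symbol of a surviving node. The rank condition says that they cover the failed node, $r$ symbols at a time. The MDS property says that each codeword, taken in order, brings in only one new symbol from each node.

## II. Summary of Contributions

1. *A proof by counting, for general $(n,k)$:* Section V proves the theorem of [2], with the same node size and with optimal access. Its only input is that a Reed–Solomon code with $r$ parity symbols corrects $r$ erasures.
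2. *Explicit codes for $q\ge n$:* Section VI lowers the field size. This covers all the parameters of the explicit codes given in [2] for $r\in\{2,3\}$.
3. *One count for decoding and repair:* Section VII shows that the MDS property and optimal repair are the two extreme cases of a single argument. The cases in between give optimal repair from fewer helpers.

The simplification over the triangular codes is that every symbol borrowed from another row gets its own coordinate in the component code. No sums are formed, so there is nothing to cancel during repair, and no parity-check equation has to be written down. The proof also needs none of the determinants, block matrices or pairwise transforms of the first three groups.

## III. A Counting Problem

This section is motivation only. Take a code that corrects any $r$ erasures, and ask which lists of stored symbols it should protect.

### Problem 1: Repair of one node

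Suppose that only node 1 needs efficient repair. Let node $i$ store $r$ symbols $c_i(1),\dots,c_i(r)$. For each $x\in\{1,\dots,r\}$, protect the list
$$\big(c_1(1),\dots,c_1(x-1);\ c_1(x),\dots,c_n(x)\big).$$
If $r$ nodes fail, decode the lists in increasing order, each with $r$ unknown entries. If node 1 alone fails, the last list returns all of it and uses one symbol from every other node.

### Problem 2: Repair of every systematic node

To serve $k$ nodes, replace $x$ by a vector with $k$ coordinates, and let node $i$ contribute its earlier symbols along coordinate $i$. Moving along one coordinate leaves the others fixed, so the $k$ copies of Problem 1 do not disturb one another. Section V makes this precise.

## IV. System Model

Let $n>k\ge1$ and $r=n-k$, and write $[m]=\{1,\dots,m\}$. Node $i\in[n]$ stores a symbol $c_i(x)\in\mathbb F_q$ for each $x$ in a set $X$ of *positions*. One unit is $L=|X|$ symbols. The code is systematic and linear: nodes $1,\dots,k$ hold arbitrary data, and the other $r$ nodes hold linear functions of that data. We require two properties.

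**Property 1 (MDS).** Any $k$ nodes determine the contents of all $n$ nodes.

**Property 2 (Optimal repair).** For every $l\in[k]$ there is a set $R_l$ of $L/r$ positions such that the symbols $c_i(x)$ with $i\neq l$ and $x\in R_l$ determine node $l$.

### A. Bandwidth and Disk-Access Optimality

The cut-set bound [1] states that repairing a node of an $(n,k)$ MDS code from $d$ helpers, $k\le d\le n-1$, requires downloading at least
$$\frac{dL}{d-k+1}\tag{1}$$
symbols. The same bound holds for the number of symbols read, since the helpers could send everything they read. Property 2 meets (1) for $d=n-1$ in both senses.

In these terms, the main theorem of [2] is that a code with $L=r^k$ and Properties 1 and 2 exists over every sufficiently large finite field.

## V. Optimal Codes via Overlapping Reed–Solomon Codewords

*Notation.* Let $e_i$ be the $i$th unit vector. Put $N=r(k+1)$, let $q\ge N$, and let $\mathcal B$ be the Reed–Solomon code obtained by evaluating the polynomials of degree less than $N-r$ at $N$ distinct points of $\mathbb F_q$. By interpolation, arbitrary values on any $N-r$ coordinates extend uniquely and linearly to a codeword. In particular, $\mathcal B$ corrects any $r$ erasures.

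### A. Example: $n=4$, $k=2$

Each node has four positions, $11,12,21,22$. Call the data nodes $a,b$ and the parity nodes $p,p'$. Choose the parities so that each row below is a codeword of the $(6,4)$ code $\mathcal B$.

| Position | Earlier $a$ | Earlier $b$ | Node 1 | Node 2 | Node 3 | Node 4 |
|---|---|---|---|---|---|---|
| 11 | $0$ | $0$ | $a_{11}$ | $b_{11}$ | $p_{11}$ | $p'_{11}$ |
| 12 | $0$ | $b_{11}$ | $a_{12}$ | $b_{12}$ | $p_{12}$ | $p'_{12}$ |
| 21 | $a_{11}$ | $0$ | $a_{21}$ | $b_{21}$ | $p_{21}$ | $p'_{21}$ |
| 22 | $a_{12}$ | $b_{21}$ | $a_{22}$ | $b_{22}$ | $p_{22}$ | $p'_{22}$ |

Only the last four columns are stored. If two nodes fail, decode from top to bottom, with two unknown entries per row. If node 1 alone fails, read positions $21$ and $22$ of the others. Row $21$ then lacks only $a_{11},a_{21}$, and row $22$ lacks only $a_{12},a_{22}$. Node 2 is repaired in the same way from positions $12$ and $22$.

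### B. The $(n,k)$ Code

Let $X=[r]^k$, and set $c_i(y)=0$ for $y\notin X$. For each $x\in X$ form the word
$$W(x)=\Big(\ \underbrace{\big(c_i(x-je_i)\big)_{i\in[k],\ j\in[r-1]}}_{\text{tail}}\ ;\ c_1(x),\dots,c_n(x)\Big).\tag{2}$$
It has $k(r-1)+n=N$ entries, and the first $N-r$ are data symbols or zeros. Define the last $r$ entries, which are the parity symbols $c_{k+1}(x),\dots,c_n(x)$, by requiring
$$W(x)\in\mathcal B .$$
This gives a systematic linear code with $L=r^k$.

**Theorem 1.** *For all $n>k\ge 1$ and every prime power $q\ge r(k+1)$, this code has Properties 1 and 2.*

*Proof.* Suppose that $r$ nodes are lost. Visit the positions $x$ in lexicographic order. Apart from padding zeros, the tail of $W(x)$ consists of symbols at earlier positions, which are already known. So $W(x)$ lacks only the $r$ lost symbols at position $x$, and $\mathcal B$ recovers them. This proves Property 1.

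Suppose that node $l\in[k]$ is lost. Read the other nodes on $R_l=\{x:x_l=r\}$, which has $L/r$ elements, and let $x\in R_l$. For $i\neq l$, subtracting $je_i$ does not change coordinate $l$, so every symbol of a surviving node in $W(x)$ has been read. So $W(x)$ lacks only the $r$ symbols $c_l(x-je_l)$, $0\le j<r$, and $\mathcal B$ recovers them. As $x$ runs over $R_l$, these are all the symbols of node $l$. This proves Property 2. $\blacksquare$

This completes the proof of the main theorem of [2].

## VI. Explicit Codes for Every Field Size $q\ge n$

For $r\in\{2,3\}$, reference [2] also gives explicit codes with $q\ge2k+1$, where $q$ is taken prime if $r=3$. To reach these fields, observe that the proof above uses only a few erasure patterns of $\mathcal B$. A component code over a smaller field can correct those.

Let $\alpha_1,\dots,\alpha_n\in\mathbb F_q$ be distinct and let $m\ge1$. This section needs only $m=k$. Let $\mathcal B_m$ be the set of words $\big((u_{i,j})_{i\in[m],\,j\in[r-1]};\,v_1,\dots,v_n\big)$ satisfying
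$$\sum_{i=1}^n\alpha_i^{\,r-j}\,v_i=\sum_{i=1}^m u_{i,j},\qquad j=1,\dots,r,\tag{3}$$
with the conventions $u_{i,r}=0$ and $0^0=1$. Given all the other entries, (3) is an invertible Vandermonde system for $v_{k+1},\dots,v_n$. So $\mathcal B_m$ determines parity symbols uniquely and linearly, as $\mathcal B$ did.

**Lemma 1.** *For $l\in[m]$ and $t\in[r]$, the code $\mathcal B_m$ corrects the erasure of $u_{l,1},\dots,u_{l,t-1}$ together with any $r-t+1$ of the entries $v_i$.*

*Proof.* Equations $j=t,\dots,r$ have known right sides and form an invertible Vandermonde system for the $r-t+1$ erased entries $v_i$. Once these are found, equation $j<t$ gives $u_{l,j}$. $\blacksquare$

**Theorem 2.** *For all $n>k\ge1$ and every prime power $q\ge n$, the code of Section V with $\mathcal B_k$ in place of $\mathcal B$ has Properties 1 and 2.*

*Proof.* The two erasure patterns in the proof of Theorem 1 are the cases $t=1$ and $t=r$ of Lemma 1. $\blacksquare$

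If $r\le3$ and $k\ge2$, then $n\le 2k+1$, so Theorem 2 covers the fields used in [2]. If $k=1$, every field works: let the $r$ parity nodes store the $r$ cyclic shifts of the $r$ data symbols. Each node then determines the data, and any one position of the parity nodes displays all of it.

## VII. An Erasure Counting Framework for Optimal Repair

We now allow more nodes to have a coordinate, and allow the grid any side length. Fix $m\in[n]$, $s\ge1$ and a prime power $q\ge n$. Let $X=[s]^m$, so that $L=s^m$, and keep the convention $c_i(y)=0$ for $y\notin X$. Define $W(x)$ by (2), with $i\in[m]$ in the tail, and require $W(x)\in\mathcal B_m$.

A tail may now contain parity symbols, but only from earlier positions. Encoding in lexicographic order therefore again gives a systematic linear code.

**Theorem 3.** *This code is MDS. For every $t\in[r]$ dividing $s$, each node $l\in[m]$ can be repaired from any $d=k+t-1$ other nodes by reading $L/t$ symbols from each. This meets the bound (1).*

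*Proof.* Read any $k+t-1$ nodes on $R=\{x\in X: t\text{ divides }x_l\}$, which has $L/t$ elements. We recover the words $W(x)$, $x\in R$, in lexicographic order. Consider a tail entry $c_i(x-je_i)$ of $W(x)$ that is not a padding zero.

- If $i\ne l$, it belongs to $W(x-je_i)$, and $x-je_i$ is an earlier element of $R$.
- If $i=l$ and $j\ge t$, it belongs to $W(x-te_l)$, and $x-te_l$ is an earlier element of $R$.

The unknown entries are thus among $c_l(x-je_l)$ for $1\le j<t$ and the symbols at position $x$ of the $r-t+1$ unread nodes. Lemma 1 recovers them.

Since $t$ divides $s$, every position has the form $x-je_l$ with $x\in R$ and $0\le j<t$. Hence all of node $l$ is recovered. When $t=1$ we have $R=X$, so any $k$ nodes give every word $W(x)$. This is the MDS property. $\blacksquare$

### A. Discussion

- Taking $m=k$ and $s=r$ gives Theorem 2. Taking $m=n$ and $s=\operatorname{lcm}(1,\dots,r)$ gives one code with optimal access for every node and every $d$ from $k$ to $n-1$. Repair of parity nodes and repair from fewer helpers were left open in [2] and have since been settled. In particular, Ye and Barg [6] obtained both with this node size and $q\ge n+1$.
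- The proof of Theorem 1 uses no field operations outside $\mathcal B$. Properties 1 and 2 hold if $\mathcal B$ is any $(N,N-r)$ MDS code over any alphabet, linear or not, with a fixed letter as padding.
- Sums of borrowed symbols appear only in (3), where their purpose is to shrink the field. That version is a close relative of [10]. It also resembles the parity checks of [5], [14], whose shifts are cyclic and whose MDS proofs use generic coefficients.
- These codes differ from the permutation codes of [2]. In the code of Theorem 1, changing one data symbol can change up to $r$ symbols of each parity node, compared with one in a permutation code.

## VIII. Conclusion

Finite MDS codes with optimal repair bandwidth and disk access exist for all $(n,k)$ because the stored symbols can be covered by overlapping codewords that never present more than $n-k$ erasures to the decoder. The argument does not reach the node size $r^{\lceil n/r\rceil}$ of the coupled-layer codes. It would be interesting to know whether erasure counting alone can do so.
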